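\documentclass[12pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CGME}{C_{\rm GME}}
\newcommand{\CSE}{C_{S|E}}
\newcommand{\off}{{\rm off}}

\title{Contact order and fractional onset of\\ entanglement cascades in mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For pure states, a subsystem $E$ appended to a genuinely $n$-partite entangled system $S$ joins the multipartite entanglement at an integer order $m_\star$, the contact order of Kanno and Soda. We extend their theorem to mixed states of $S$ of finite rank, in Hilbert spaces of any dimension. For analytic unitary dynamics and initially pure $E$, the concurrence and the geometric distance across $S|E$ both grow as $t^{m_\star}$, with an integer $m_\star$ given by a finite spectral recursion. This order governs genuine $(n+1)$-partite entanglement for every such dynamics if and only if the support of the initial state contains no biseparable vector. In general the genuine multipartite concurrence either stays zero or starts as $t^\mu$ with rational $\mu\ge m_\star$, and every such pair $(m_\star,\mu)$ occurs. An exactly solved three-qubit model with a constant Hamiltonian has $m_\star=1$ and $\mu=3/2$. We also find all possible orders of the negativity, and show that the integer law fails when both $S$ and $E$ are mixed.
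\end{abstract}

\tableofcontents

\section{Introduction}

When a fresh subsystem is coupled to an entangled system, one would like to know at which order in time it begins to share the entanglement. The entanglement timescale of Refs.~\cite{Yang,Cresswell} covers pure states with a first-order entangling process. Kanno and Soda~\cite{KS} treated all orders. They showed that the contact order $m_\star$ between the trajectory and the product manifold fixes the onset of genuine multipartite entanglement. Their theorem requires a pure state, finite dimensions and analytic evolution, and they left the removal of these assumptions open.

Purity is the most serious restriction. Once a system has suffered any loss, the next step of a cascade starts from a mixed state, and two difficulties appear. The separable states form a convex set with a singular boundary, so it is not evident that the distance from it vanishes to an integer order. Moreover, a mixed state can be entangled across every cut without being genuinely multipartite entangled~\cite{GT}, so opening the last cut may not be enough.

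Several related results are known for a single cut. Horodecki, Lewenstein, Vidal and Cirac~\cite{HLVC} reduced the separability of low-rank states to the commutativity and normality of certain matrices. Exact criteria exist for pure-dephasing interactions~\cite{RC,Roszak}. Wen and Kempf computed the second-order growth of the negativity when one factor has full rank and the other is singular~\cite{WK1}, and showed that two full-rank factors stay separable for a finite time~\cite{WK2}. Here we determine the onset at arbitrary order and arbitrary finite rank, both for the appended cut and for genuine multipartite entanglement.

The two onsets behave differently. Across the appended cut, an integer contact order survives. We prove this by turning the criterion of Ref.~\cite{HLVC} into a two-sided estimate along the trajectory. Genuine multipartite entanglement follows this integer for all dynamics exactly when the initial state is supported on a genuinely entangled subspace~\cite{DA}. For other supports it can be absent, or it can begin with a fractional power of time although the Hamiltonian is analytic.

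Section~\ref{sec:contact} defines the contact order of a mixed state and states the three main theorems. Section~\ref{sec:expansion} explains how to compute it from the Hamiltonian. Section~\ref{sec:qubit} solves the three-qubit model. Section~\ref{sec:hierarchy} constructs all rational exponents, and treats the negativity and the case of two mixed factors. Section~\ref{sec:conclusion} concludes. The proofs are collected in the Appendix.

\section{Contact order of a mixed-state cascade}
\label{sec:contact}

Let $S=A_1\cdots A_n$ with $n\ge2$. Each party, and the appended subsystem $E$, has a separable Hilbert space of dimension at least two, possibly infinite. The initial state $\rho_S$ has finite rank $r$ and support $R$, and $E$ starts in $\ket0$. For a unitary evolution $U(t,0)$ we define maps on $R$ by
\begin{equation}
 V(t)\phi=U(t,0)(\phi\otimes\ket0),\qquad W(t)=V(t)\rho_S^{1/2},
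\end{equation}
so that the state at time $t$ is $\rho(t)=W(t)W(t)^\dagger$. We call the evolution \emph{analytic} if $V(t)$ has a norm-convergent power series at $t=0$.

We write $f\lesssim g$ if $f\le Kg$ for all small $t>0$, with $K$ independent of $t$ and of any vector being varied. We write $f\asymp g$ if this holds in both directions. The order $\ord f$ is the exponent in $f\asymp t^{\ord f}$, and is infinite if $f$ vanishes near $t=0$.

An \emph{ensemble} of $\rho$ is a finite list of unnormalized vectors with $\sum_iw_iw_i^\dagger=\rho$. A state is separable across a cut if it has an ensemble of vectors that are product across that cut. It is \emph{biseparable} if it has an ensemble in which each vector is product across some cut. Otherwise it is genuinely multipartite entangled (GME).

For a vector $w$ and a cut $X|\bar X$, let $\delta_X(w)$ be the distance from $w$ to the product vectors, and let
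\begin{equation}
 C_X(w)=\sqrt{2\left(\|w\|^4-\Tr\rho_X^2\right)},\qquad \rho_X=\Tr_{\bar X}ww^\dagger .
\end{equation}
Minimizing over the ensembles of $\rho$ gives
\begin{equation}
\begin{gathered}
 \CSE(\rho)=\min\sum_i\CSE(w_i),\qquad
 D(\rho)^2=\min\sum_i\delta_{S|E}(w_i)^2,\\
 \CGME(\rho)=\min\sum_i\min_XC_X(w_i).
\end{gathered}
\label{eq:measures}
\end{equation}
These are the concurrence, the geometric measure~\cite{WG}, and the genuine multipartite concurrence~\cite{Ma}. For a pure state, $D$ is the sine of the Fubini--Study distance used in Ref.~\cite{KS}. For mixed states in finite dimensions, it is the sine of the Bures angle to the separable set~\cite{SKB}.

We define the \emph{contact order} by matching each member of an ensemble with a product curve:
\begin{equation}
 m_\star-1=\sup\left\{k\ge0:\ w_i(t)-\eta_i(t)=O(t^{k+1})\ \text{for all }i\right\}.
 \label{eq:contact}
\end{equation}
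The supremum runs over analytic ensembles $\{w_i(t)\}$ of $\rho(t)$ and analytic curves $\eta_i(t)$ of vectors that are product across $S|E$. For $r=1$ this is the definition of Ref.~\cite{KS}.

\subsection{Contact-order theorem for the appended cut}

\noindent\textbf{Theorem 1.} \emph{Let $\rho_S$ have finite rank $r$, and let the evolution be analytic. If $m_\star<\infty$, then}
\begin{equation}
 \CSE(\rho(t))\asymp D(\rho(t))\asymp t^{m_\star}.
 \label{eq:thm1}
\end{equation}
\emph{If $m_\star=\infty$, then $\rho(t)$ is separable across $S|E$ for all small $t$. In both cases an ensemble of $r$ vectors realizes the contact order.}

\medskip
The upper bounds in Eq.~\eqref{eq:thm1} follow from the definition. The main point is the lower bound, because an optimal ensemble in Eq.~\eqref{eq:measures} need not depend analytically on time. We show that such an ensemble can improve on the best analytic one only by a bounded factor. Appendices~\ref{app:basic}--\ref{app:thm1} contain the proof.

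\subsection{Onset of genuine multipartite entanglement}

The support $R$ is a \emph{genuinely entangled subspace} if none of its nonzero vectors is product across any cut of $S$~\cite{DA}. Equivalently, the angle
\begin{equation}
 \Theta=\min_{\phi\in R,\ \|\phi\|=1}\ \min_X\ \arcsin\delta_X(\phi)
\end{equation}
is positive, where $X$ runs over the cuts of $S$. Every pure GME state has such a support. So does every mixture of the three-qubit GHZ and W states. We measure how far the support has moved by
\begin{equation}
 \tau(t)=\max_{\phi\in R,\ \|\phi\|=1}d_{\rm FS}\big(V(t)\phi,\ \phi\otimes\ket0\big),
\end{equation}
where $d_{\rm FS}(v,w)=\arccos|\langle v|w\rangle|$. For a bounded Hamiltonian, $\tau(t)\le\int_0^t\|H(s)\|_{\rm op}\,ds$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\rho_S$ be a GME state of finite rank.}

\emph{(a) If $R$ is a genuinely entangled subspace, then for every evolution, analytic or not,}
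\begin{equation}
 \CGME(\rho(t))=\CSE(\rho(t))\qquad\text{whenever }\tau(t)\le\Theta/3.
 \label{eq:thm2}
\end{equation}
\emph{For analytic evolution, $\rho(t)$ is therefore genuinely $(n+1)$-partite entangled at all small $t>0$ if and only if $m_\star<\infty$, and then $\CGME\asymp t^{m_\star}$.}

\emph{(b) If $R$ is not a genuinely entangled subspace, then for every integer $m\ge1$ there is an analytic Hamiltonian for which $m_\star=m$ while $\rho(t)$ is biseparable at all small $t$.}

\medskip
In case (a), every vector in the support stays far from the product states of the inherited cuts, so $S|E$ is its weakest cut. In case (b), the Hamiltonian can entangle $E$ with a biseparable component alone. Appendix~\ref{app:thm2} proves both parts. The local theorem of Ref.~\cite{KS} is the finite-dimensional case $r=1$ of Theorems~1 and~2(a), and part (b) shows that the condition on the support cannot be weakened.

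The next theorem lists what can happen for an arbitrary support.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $\rho_S$ have finite rank, and let the evolution be analytic. Then either $\CGME(\rho(t))=0$ for all small $t$, or}
\begin{equation}
 \CGME(\rho(t))=\kappa\,t^\mu\,(1+o(1)),\qquad \kappa>0,\quad \mu\in\mathbb Q,\quad\mu\ge m_\star .
 \label{eq:thm3}
\end{equation}
\emph{Conversely, for every $n\ge2$, every integer $m\ge1$ and every rational $\mu\ge m$, there is a finite-dimensional model with a GME initial state, contact order $m$ and exponent $\mu$. For $m=1$ and $1<\mu<2$, its Hamiltonian can be taken constant.}

\medskip
Rationality follows from a general theorem on subanalytic functions. The models are built in Section~\ref{sec:hierarchy} and analyzed in Appendix~\ref{app:rational}.

\section{Hamiltonian expansion and spectral splitting}
\label{sec:expansion}

To compute $m_\star$, complete $\ket0$ to an orthonormal basis $\{\ket a\}$ of $E$ and set $W_a=\bra aW$. These operators map $R$ into the Hilbert space of $S$. Since $W_0(0)=\rho_S^{1/2}$, the map $W_0(t)$ is injective for small $t$. For $a\ge1$ we can therefore define
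\begin{equation}
 T_a=(W_0^\dagger W_0)^{-1}W_0^\dagger W_a,\qquad L_a=W_a-W_0T_a .
 \label{eq:TL}
\end{equation}
Both are analytic and vanish at $t=0$. Their Taylor coefficients follow from the Schr\"odinger equation $i\dot W=HW$. For any $u\in R$,
\begin{equation}
 Wu=W_0u\otimes\ket0+\sum_{a\ge1}\left(W_0T_au+L_au\right)\otimes\ket a .
 \label{eq:Wu}
\end{equation}
The range of $L_a$ is orthogonal to that of $W_0$. Hence $Wu$ is product exactly when all $L_au$ vanish and $u$ is a common eigenvector of the $r\times r$ matrices $T_a$. The state is separable exactly when $L=0$ and all the commutators
\begin{equation}
 \Gamma_{ab}=[T_b,T_a^\dagger]
\end{equation}
vanish. This criterion is the canonical form of Ref.~\cite{HLVC}, written for our setting. For lists of operators we use the norm $\|T\|^2=\sum_a\|T_a\|_F^2$, and similarly for $L$ and $\Gamma$.

The order of $\Gamma$ is not the contact order. To find the latter, we construct an analytic orthonormal basis of $R$ as follows.
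\begin{enumerate}
\item Subtract from each $T_a$ its scalar part. If all the remainders vanish, take any fixed basis and stop.
\item Otherwise the remainders have some order $p$. Choose a Hermitian or anti-Hermitian part of one of them that has order $p$, and divide it by $t^p$ or $it^p$. The result is an analytic Hermitian matrix $G(t)$, with $G(0)$ traceless and nonzero.
\item Split the space into two parts, using the spectral projector of $G(t)$ for the eigenvalues near the largest eigenvalue of $G(0)$. Repeat the procedure on the two diagonal blocks of the $T_a$.
\end{enumerate}
At most $r-1$ splittings occur. Diagonalizing linear combinations is a standard approach to nearly commuting matrices~\cite{HK}. What we need, and prove below, is that this basis has the optimal order along the trajectory.

Let $u_1(t),\dots,u_r(t)$ be the resulting basis, and let $T^\off$ be the off-diagonal part of $T$ in it. Then
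\begin{equation}
 m_\star=\min\left\{\ord\|L\|,\ \ord\|T^\off\|\right\},
 \label{eq:formula}
\end{equation}
and $\{Wu_i\}$ is the ensemble announced in Theorem~1. For $r=1$ only $L$ contributes, and $\CSE=2\|L\|(1+o(1))$. Thus $L$ performs the osculating subtraction of Ref.~\cite{KS} at all orders. The term $T^\off$ is specific to mixed states.

At first order, with $h_a=\bra aH(0)\ket0$ and $P_R$ the projector onto $R$,
\begin{equation}
 L_a=-it(1-P_R)h_a\rho_S^{1/2}+O(t^2),\qquad
 T_a=-it\,\rho_S^{-1/2}P_Rh_a\rho_S^{1/2}+O(t^2).
\end{equation}
Therefore $m_\star\ge2$ exactly when the $h_a$ preserve $R$ and the matrices $\rho_S^{-1/2}h_a\rho_S^{1/2}$ on $R$ are normal and commute.

Only the Taylor coefficients through order $M$ are needed to decide whether $m_\star\le M$. For the same reason, the result extends to trajectories that are merely smooth. Either $\CSE\asymp D\asymp t^m$ for an integer $m$, or both vanish faster than every power of $t$.

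For a constant Hamiltonian in finite dimensions, the search over orders terminates. If $H$ has $N$ distinct eigenvalues, then either $\rho(t)$ is separable across $S|E$ at \emph{all} times, or
\begin{equation}
 m_\star<\binom{N+r-1}{r}^{2}.
 \label{eq:termination}
\end{equation}
For a pure state the bound improves to $m_\star<N(N+1)/2$. We do not claim that these bounds are sharp. Appendix~\ref{app:thm1} proves the statements of this section.

\section{A three-qubit model with fractional onset}
\label{sec:qubit}

Let $S=AB$ start in a Bell state $\ket{\Psi^+}=(\ket{01}+\ket{10})/\sqrt2$ that has lost its excitation with probability $q$,
\begin{equation}
 \rho_S=q\ket{00}\bra{00}+(1-q)\ket{\Psi^+}\bra{\Psi^+},\qquad 0<q<1 .
\end{equation}
This state is entangled, but its support contains the product vector $\ket{00}$. With $\sigma_+=\ket1\bra0$, $g_1\ge0$ and $g_2>0$, take
\begin{equation}
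 H=g_1\left(\sigma_+^A\sigma_+^B+{\rm H.c.}\right)
 +g_2\,\ket0\bra0_A\left(\sigma_+^B\sigma_+^E+{\rm H.c.}\right).
\end{equation}
The vector $\ket{\Psi^+}\ket0$ is stationary, while
\begin{equation}
 e^{-iHt}\ket{000}=c\ket{000}-is_1\ket{110}-is_2\ket{011}.
\end{equation}
Here $c=\cos\Omega t$, $s_j=(g_j/\Omega)\sin\Omega t$ and $\Omega^2=g_1^2+g_2^2$.

Both minimizations over ensembles can be done exactly, as shown in Appendix~\ref{app:qubit}. For small $t>0$ the appended cut has
\begin{equation}
 \CSE=2q\,s_2\sqrt{c^2+s_1^2}=2qg_2\,t+O(t^3),
 \label{eq:qubitSE}
\end{equation}
so $m_\star=1$. If $g_1=0$, the evolved vector is product across $A|BE$ and $\rho(t)$ is always biseparable, although all three cuts are entangled at small $t>0$. If $g_1>0$, then for small $t>0$
\begin{equation}
 \CGME=2q\,s_2\sqrt{cs_1+s_1^2-\tfrac14s_2^2}
 =2q\,g_2\sqrt{g_1}\;t^{3/2}+O(t^{5/2}).
 \label{eq:qubitGME}
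\end{equation}

The half-integer power has a simple origin. The $g_1$ term entangles $A$ with $B$ at order $t$. An ensemble can cancel this by borrowing an amplitude of order $\sqrt t$ from the Bell component, since that amplitude enters the concurrence quadratically. The borrowed amplitude then combines with the amplitude of order $t$ for exciting $E$, and leaves a concurrence of order $t^{3/2}$.

\section{Hierarchy of onset exponents}
\label{sec:hierarchy}

The same mechanism produces every rational delay. Fix an integer $m\ge1$ and a fraction $\theta=k/p\ge0$ in lowest terms. Let $A_1,\dots,A_{n-1}$ and $E$ be qubits, and write $\mathbf0=0\cdots0$ and $\mathbf1=1\cdots1$ for the first $n-1$ of them. The last party $B=A_n$ has the $p+3$ levels $0,\dots,p-1,*,\sharp,\flat$. Choose analytic weights, positive for small $t>0$, with
\begin{equation}
 \omega_*\asymp t^m,\qquad \omega_l\asymp t^{n_l},\qquad
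 n_l=\lfloor(l+1)\theta\rfloor-\lfloor l\theta\rfloor\quad(0\le l<p).
 \label{eq:weights}
\end{equation}
Reading $l$ modulo $p$, define the mutually orthogonal vectors
\begin{equation}
\begin{aligned}
 f_l&=\ket{\mathbf0,l,0}+\omega_{l-1}\ket{\mathbf1,l-1,0}+\delta_{l0}\,\omega_*\ket{\mathbf0,*,1},\\
 f_\sharp&=\ket{\mathbf0,\sharp,0}+\ket{\mathbf1,\flat,0}.
\end{aligned}
\label{eq:family}
\end{equation}
Let $\rho(t)$ be the equal mixture of these $p+1$ vectors after normalization. It evolves unitarily from a state $\rho_S\otimes\ket0\bra0$ with $\rho_S$ GME. Appendix~\ref{app:rational} shows that
\begin{equation}
 m_\star=m,\qquad \mu=m+\theta .
 \label{eq:familyresult}
\end{equation}
The weights $\omega_l$ form a cyclic shift whose eigenvalues have size $t^\theta$, and its eigenvectors give an ensemble of order $t^{m+\theta}$. The even spacing of the exponents $n_l$ prevents approximate eigenvectors from doing better.

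Mixedness also limits the independence of the onset from the entanglement measure. In finite dimensions, the negativity $\mathcal N$ across $S|E$~\cite{VW} obeys
\begin{equation}
 \mathcal N(\rho(t))\asymp\|L\|+\|\Gamma\| .
 \label{eq:negativity}
\end{equation}
Its order $\nu$ is therefore an integer when $m_\star$ is finite, and it satisfies
\begin{equation}
 m_\star\le\nu\le2m_\star .
 \label{eq:nu}
\end{equation}
Every pair of positive integers allowed by Eq.~\eqref{eq:nu} occurs with $r\le2$. The equality $\nu=m_\star$ holds exactly when $L$ has order $m_\star$, as it always does for pure states. These statements are proved in Appendix~\ref{app:negativity}.

Finally, we ask whether $E$ must be pure. Theorem~1 is a bipartite statement, so it also covers a pure $S$ and a mixed $E$ of finite rank. The proof of Theorem~2(a) applies to that case too, with $\tau$ maximized over the initial support. One of the two factors must be pure, however. Appendix~\ref{app:twomixed} gives an analytic evolution of a product of two rank-two states for which
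\begin{equation}
 D(\rho(t))\asymp t^{3/2},\qquad \CSE(\rho(t))\asymp t^2 .
 \label{eq:twomixed}
\end{equation}
The distance then has a fractional order, and the two measures disagree.

\section{Conclusion}
\label{sec:conclusion}

A mixed-state cascade step has two onset exponents. The first is the integer contact order $m_\star$, at which the appended cut opens. It exists for every initial state of finite rank, in any dimension, and it can be computed without optimizing over ensembles. The second is the exponent $\mu$ of the genuine multipartite concurrence. Its possible values are exactly the rational numbers $\mu\ge m_\star$ and infinity.

The support of the initial state decides whether the two exponents always agree. If it is a genuinely entangled subspace, the two concurrences coincide during an explicit time interval. If it contains a biseparable vector, some Hamiltonian opens the cut at any prescribed order without creating genuine multipartite entanglement. This is so however small the weight of that vector may be.

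We have not obtained a general closed formula for the prefactors when $r>1$. States of infinite rank and dissipative evolution also remain to be treated.

\appendix
\section{Detailed derivations}

\subsection{Ensembles and elementary bounds}
\label{app:basic}

Since $W$ is injective, the ensembles of $\rho=WW^\dagger$ are the lists $\{Wu_i\}$ with $\sum_iu_iu_i^\dagger=1_R$~\cite{HJW}. We call such a list $\{u_i\}$ a \emph{frame}. By Carath\'eodory's theorem and compactness, the minima in Eq.~\eqref{eq:measures} are attained with at most $r^2+1$ vectors.

If $w=\sum_aw_a\otimes\ket a$ across a cut, then
\begin{equation}
 C(w)^2=4\sum_{a<b}\|w_a\wedge w_b\|^2,
 \label{eq:minors}
\end{equation}
where $\|x\wedge y\|^2=\|x\|^2\|y\|^2-|\langle x|y\rangle|^2$. Equivalently, $C^2/4$ is the sum of the squared moduli of the $2\times2$ minors of the coefficient matrix.

For a unit vector with Schmidt coefficients $s_0\ge s_1\ge\cdots$, we have $\delta^2=1-s_0^2$ and $s_0^4\le\sum_js_j^4\le s_0^2$. By homogeneity,
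\begin{equation}
 \sqrt2\,\|w\|\,\delta(w)\le C(w)\le2\|w\|\,\delta(w).
 \label{eq:Cdelta}
\end{equation}
The Cauchy--Schwarz inequality then gives $\CSE(\rho)\le2D(\rho)$.

We will specify some models by an analytic isometry $V(t)$ with $V(0)\phi=\phi\otimes\ket0$. Any such family is generated by the analytic Hamiltonian
\begin{equation}
 H=i\left(\dot VV^\dagger-V\dot V^\dagger\right)-iVV^\dagger\dot VV^\dagger .
 \label{eq:generator}
\end{equation}
Indeed, $\dot V^\dagger V+V^\dagger\dot V=0$ shows that $H$ is Hermitian and that $HV=i\dot V$.

\subsection{A commutator estimate}

For a square-summable list $T$ of $r\times r$ matrices, define
\begin{equation}
 \epsilon(u)^2=\sum_a\min_{\lambda\in\mathbb C}\|(T_a-\lambda)u\|^2,\qquad
 \beta(T)=\inf_{\rm frames}\sum_i\|u_i\|\,\epsilon(u_i).
\end{equation}
Both $\beta$ and $\Gamma$ are unchanged when scalars are added to the $T_a$. Every frame has $\sum_i\|u_i\|^2=r$, so Cauchy--Schwarz gives
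\begin{equation}
 |\beta(T)-\beta(\tilde T)|\le\sqrt r\,\|T-\tilde T\|,\qquad
 \beta(T)\le\sqrt r\,\|T^\off\| .
 \label{eq:lipschitz}
\end{equation}
The second inequality holds in any orthonormal basis. We claim that
\begin{equation}
 \|\Gamma\|\le6\,\|T\|\,\beta(T).
 \label{eq:comm}
\end{equation}

Take a frame, let $\lambda_{ia}$ be the minimizing scalars, and set
\begin{equation}
 x_{ia}=(T_a-\lambda_{ia})u_i,\qquad y_{ia}=(T_a-\lambda_{ia})^\dagger u_i,\qquad
 F_a=\sum_ix_{ia}u_i^\dagger .
\end{equation}
Then $\sum_i\lambda_{ia}u_iu_i^\dagger=T_a-F_a$. With $Q_{ab}=\sum_i\bar\lambda_{ia}\lambda_{ib}u_iu_i^\dagger$, expansion gives
\begin{align}
 \sum_iy_{ia}y_{ib}^\dagger&=-T_a^\dagger T_b+T_a^\dagger F_b+F_a^\dagger T_b+Q_{ab},\\
 \sum_ix_{ib}x_{ia}^\dagger&=-T_bT_a^\dagger+F_bT_a^\dagger+T_bF_a^\dagger+Q_{ab}.
\end{align}
Subtracting, we find
\begin{equation}
 \Gamma_{ab}=\sum_i\left(y_{ia}y_{ib}^\dagger-x_{ib}x_{ia}^\dagger\right)+[F_b,T_a^\dagger]+[T_b,F_a^\dagger].
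\end{equation}
The trace at $a=b$ shows that $\sum_i\|y_{ia}\|^2=\sum_i\|x_{ia}\|^2$. Therefore
\begin{equation}
 \|\Gamma\|\le2\sum_i\epsilon(u_i)^2+4\|T\|\,\|F\| .
\end{equation}
Since $\epsilon(u_i)\le\|T\|\,\|u_i\|$ and $\|F\|\le\sum_i\|u_i\|\,\epsilon(u_i)$, Eq.~\eqref{eq:comm} follows.

We also need the commutators without an adjoint. Cyclicity of the trace gives
\begin{equation}
 \|[T_b,T_a^\dagger]\|_F^2-\|[T_b,T_a]\|_F^2=\Tr\left([T_a,T_a^\dagger][T_b,T_b^\dagger]\right).
\end{equation}
Summed over $a$ and $b$, the right side is the trace of the square of a Hermitian matrix. Hence
\begin{equation}
 \sum_{a,b}\|[T_a,T_b]\|_F^2\le\|\Gamma\|^2 .
 \label{eq:comm2}
\end{equation}

\subsection{Optimality of the spectral splitting}

For any analytic list $T(t)$, the basis constructed in Section~\ref{sec:expansion} satisfies
\begin{equation}
 \|T^\off\|\lesssim\beta(T),\qquad \|T^\off\|^2\lesssim\|\Gamma(T)\| .
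 \label{eq:splitting}
\end{equation}
The second bound is a version, along an analytic curve, of the square-root law for almost normal matrices~\cite{KaSa}. We prove both bounds by induction on $r$.

We may take every $T_a$ traceless. If $T\equiv0$, which includes the case $r=1$, there is nothing to prove. Otherwise $\|T\|\asymp t^p$, and
\begin{equation}
 G(t)=\tfrac12\,t^{-p}\left(zT_a+\bar zT_a^\dagger\right)
\end{equation}
has $G(0)\ne0$ for some $a$ and some $|z|=1$. Being traceless, $G(0)$ has at least two distinct eigenvalues. The projector $P(t)$ in step~3 is a contour integral of the resolvent, so it is analytic, and it is neither $0$ nor $1$. The two parts of the spectrum are separated by a gap bounded away from zero. We obtain analytic orthonormal bases of the two subspaces by projecting fixed bases and applying the Gram--Schmidt procedure.

Write $T=(T'\oplus T'')+Y$, where $Y$ contains the off-diagonal blocks. In an eigenbasis of $G$ with eigenvalues $g_j$, the entries of $[G,T_b]$ are $(g_j-g_k)(T_b)_{jk}$. The gap and Eq.~\eqref{eq:comm2} give
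\begin{equation}
 \|Y\|\lesssim\Big(\sum_b\|[G,T_b]\|_F^2\Big)^{1/2}\le t^{-p}\,\|\Gamma(T)\| .
\end{equation}
Combining this with Eq.~\eqref{eq:comm}, and separately with $\|Y\|\le\|T\|\lesssim t^p$, yields
\begin{equation}
 \|Y\|\lesssim\beta(T),\qquad\|Y\|^2\lesssim\|\Gamma(T)\| .
 \label{eq:Y}
\end{equation}

If $\{u_i\}$ is a frame, then $\{Pu_i\}$ is a frame of the first block, and
\begin{equation}
 (T_a'-\lambda)Pu_i=P(T_a-\lambda)u_i-PY_au_i .
\end{equation}
Hence $\beta(T')\le\beta(T)+\sqrt r\,\|Y\|\lesssim\beta(T)$. Likewise,
\begin{equation}
 P\,\Gamma_{ab}(T)P=\Gamma_{ab}(T')+P[Y_b,Y_a^\dagger]P
\end{equation}
gives $\|\Gamma(T')\|\le\|\Gamma(T)\|+2\|Y\|^2\lesssim\|\Gamma(T)\|$. The same bounds hold for $T''$. Finally,
\begin{equation}
 \|T^\off\|^2=\|Y\|^2+\|(T')^\off\|^2+\|(T'')^\off\|^2 ,
\end{equation}
so Eq.~\eqref{eq:Y} and the induction hypothesis prove Eq.~\eqref{eq:splitting}.

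\subsection{Proof of Theorem 1 and the finite tests}
\label{app:thm1}

For small $t$ we have $\|u\|\lesssim\|W_0u\|\le\|u\|$. Keeping only the terms of Eq.~\eqref{eq:minors} that contain $w_0$, and using Eq.~\eqref{eq:Wu}, we get
\begin{align}
 \CSE(Wu)^2&\ge4\|W_0u\|^2\sum_{a\ge1}\Big(\|L_au\|^2+\min_\lambda\|W_0(T_a-\lambda)u\|^2\Big)\nonumber\\
 &\gtrsim\|u\|^2\left(\|Lu\|^2+\epsilon(u)^2\right).
\end{align}
Every frame satisfies $L=\sum_i(Lu_i)u_i^\dagger$, so $\|L\|\le\sum_i\|u_i\|\,\|Lu_i\|$. Summing over an arbitrary frame therefore gives
\begin{equation}
 \CSE(\rho)\gtrsim\|L\|+\beta(T).
 \label{eq:lower}
\end{equation}

For an upper bound, take any orthonormal basis $u_i$ and the product vectors
\begin{equation}
 \eta_i=W_0u_i\otimes\Big(\ket0+\sum_{a\ge1}\bra{u_i}T_a\ket{u_i}\,\ket a\Big).
\end{equation}
Equation~\eqref{eq:Wu} shows that
\begin{equation}
 D(\rho)^2\le\sum_i\|Wu_i-\eta_i\|^2\le\|L\|^2+\|T^\off\|^2 .
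 \label{eq:upper}
\end{equation}
Now use the basis of Section~\ref{sec:expansion}. Equations~\eqref{eq:splitting}, \eqref{eq:lower} and \eqref{eq:upper}, together with $\CSE\le2D$, give
\begin{equation}
 \CSE\asymp D\asymp\|L\|+\beta(T)\asymp\|L\|+\|T^\off\| .
 \label{eq:chain}
\end{equation}

Let $m$ be the order of the last expression. It is a positive integer or infinity, since $L$ and $T^\off$ are analytic and vanish at $t=0$. The curves $Wu_i$ and $\eta_i$ are analytic and differ by $O(t^m)$, so $m_\star\ge m$. Conversely, any matching through order $k$ in Eq.~\eqref{eq:contact} gives $D=O(t^{k+1})$, so $k+1\le m$. Thus $m_\star=m$. If $m=\infty$, then $Wu_i=\eta_i$ near $t=0$ and the state is separable. This proves Theorem~1 and Eq.~\eqref{eq:formula}.

\emph{Truncation and smooth trajectories.} Equations~\eqref{eq:lower} and \eqref{eq:upper} do not require analyticity. Replace $T$ and $L$ by their Taylor polynomials of degree $M$, and construct the basis from the polynomial $T$. By Eq.~\eqref{eq:lipschitz}, the lower bound on $\CSE$ and the upper bound on $D$ change by $O(t^{M+1})$. If the polynomials give an order $m\le M$, then $\CSE\asymp D\asymp t^m$. Otherwise both are $O(t^{M+1})$. The case $M=1$, with Eq.~\eqref{eq:comm}, gives the first-order criterion.

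\emph{Termination.} For constant $H$, each entry of $W$ is a combination of $N$ exponentials $e^{-iE_jt}$. A nonzero combination of $K$ distinct exponentials has order less than $K$, by the Vandermonde determinant.

Let $e_1,\dots,e_r$ be a fixed basis of $R$. The vectors
\begin{equation}
 W_0e_1\wedge\cdots\wedge W_0e_r\wedge W_ae_j
 \label{eq:wedge}
\end{equation}
have norms comparable to $\|L_ae_j\|$, and they contain at most $\binom{N+r}{r+1}$ frequencies. If $L\not\equiv0$, then
\begin{equation}
 m_\star<\binom{N+r}{r+1}\le\binom{N+r-1}{r}^2 .
\end{equation}
This includes the bound stated for $r=1$.

If $L\equiv0$, then $T_a=M_0^{-1}M_a$ with $M_a=P_RW_a$. The entries of $|\det M_0|^2\,\Gamma_{ab}$ are homogeneous of degree $r$ in the entries of $W$ and of degree $r$ in their conjugates. They contain at most $\binom{N+r-1}{r}^2$ frequencies. Since $m_\star\le\ord\|\Gamma\|$ by Eqs.~\eqref{eq:comm} and \eqref{eq:chain}, the bound \eqref{eq:termination} holds unless $\Gamma\equiv0$.

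If both $L$ and $\Gamma$ vanish near zero, all these exponential sums vanish on the whole real line. The state is then separable wherever $\det M_0\ne0$. The remaining times are isolated and the separable set is closed, so the state is separable at all times.

\subsection{Proof of Theorem 2}
\label{app:thm2}

(a) Each normalized member of an ensemble of $\rho(t)$ has the form $w=V(t)\phi$ with $\phi\in R$. Across any cut other than $S|E$, the vector $\phi\otimes\ket0$ has the same Schmidt coefficients as $\phi$ has across the induced cut of $S$. Its Fubini--Study distance from the product states of that cut is therefore at least $\Theta$. The triangle inequality and Eq.~\eqref{eq:Cdelta} give
\begin{equation}
 C_X(w)\ge\sqrt2\sin(\Theta-\tau),\qquad \CSE(w)\le2\sin\tau .
\end{equation}
If $\tau\le\Theta/3\le\pi/6$, then $\sqrt2\sin(\Theta-\tau)\ge\sqrt2\sin2\tau\ge2\sin\tau$. So $S|E$ is a minimizing cut for every member of every ensemble, which proves Eq.~\eqref{eq:thm2}.

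(b) Let $\chi=\chi_1\otimes\chi_2\in R$ be a unit vector that is product across a cut of $S$. Because $\rho_S$ is GME, $r\ge2$. As in Ref.~\cite{LS}, we remove the largest possible weight of $\chi$:
\begin{equation}
 \rho'=\rho_S-q\,\chi\chi^\dagger\ge0,\qquad q=\bra\chi\rho_S^{-1}\ket\chi^{-1}.
\end{equation}
The support $R'$ of $\rho'$ is the orthogonal complement of $\rho_S^{-1}\chi$ in $R$, and it does not contain $\chi$. Write
\begin{equation}
 \chi=\cos\varphi_0\,\xi+\sin\varphi_0\,\xi_\perp,\qquad0<\varphi_0\le\pi/2,
\end{equation}
with unit vectors $\xi\in R'$ and $\xi_\perp\in R\ominus R'$.

Put $s=t^m$ and define $\varphi(t)$ by $\cos\varphi\cos s=\cos\varphi_0$ with $\varphi(0)=\varphi_0$. It is analytic because $\cos\varphi_0<1$. Choose a unit vector $\chi_2'\perp\chi_2$, set $\chi'=\chi_1\otimes\chi_2'$, and define
\begin{equation}
\begin{aligned}
 V\chi&=\cos s\;\chi\otimes\ket0+\sin s\;\chi'\otimes\ket1,\\
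 V\xi&=\left[\cos(\varphi_0-\varphi)\,\xi+\sin(\varphi_0-\varphi)\,\xi_\perp\right]\otimes\ket0,\\
 V\phi&=\phi\otimes\ket0\qquad(\phi\in R',\ \phi\perp\xi).
\end{aligned}
\end{equation}
The only nontrivial inner product is $\langle V\xi|V\chi\rangle=\cos\varphi\cos s=\cos\varphi_0$. Hence $V$ is an isometry, and Eq.~\eqref{eq:generator} supplies its Hamiltonian.

The vector $V\chi$ contains $\chi_1$ as a tensor factor, and $V\rho'V^\dagger$ is product across $S|E$. Thus $\rho(t)$ is biseparable, and $\CSE(\rho(t))=O(t^m)$.

It remains to show that $m_\star\le m$. The range of $W_0$ is $R$, and $W_1=q\sin s\,\ket{\chi'}\bra\chi\rho_S^{-1/2}$. If $\chi'\notin R$, then $L$ has order $m$. If $\chi'\in R$, then
\begin{equation}
 T_1=q\,t^m\rho_S^{-1/2}\ket{\chi'}\bra\chi\rho_S^{-1/2}+O(t^{m+1}).
\end{equation}
The leading coefficient is not normal, because $\chi'$ is not parallel to $\chi$. Hence $\|\Gamma\|\asymp t^{2m}$, and Eq.~\eqref{eq:comm} gives $\beta(T)\gtrsim t^m$. In both cases $m_\star=m$.

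\subsection{Exact solution of the three-qubit model}
\label{app:qubit}

Multiplying $\ket1$ by $e^{i\pi/4}$ on each qubit brings the state to $\rho=q\,ff^\dagger+\frac12(1-q)\,hh^\dagger$, with
\begin{equation}
 f=c\ket{000}+s_1\ket{110}+s_2\ket{011},\qquad h=\ket{010}+\ket{100}.
\end{equation}
Every ensemble consists of vectors $w_i=x_if+y_ih$ with $\sum_i|x_i|^2=q$. For $w=xf+yh$, the minors in Eq.~\eqref{eq:minors} give
\begin{align}
 \tfrac14C_{A|BE}^2&=|cs_1x^2-y^2|^2+s_2^2|xy|^2+s_1^2s_2^2|x|^4,\\
 \tfrac14C_{B|AE}^2&=|cs_1x^2-y^2|^2+s_2^2|xy|^2+c^2s_2^2|x|^4,\\
 \tfrac14C_{AB|E}^2&=s_2^2|xy|^2+(c^2+s_1^2)s_2^2|x|^4 .
\end{align}
The last line gives Eq.~\eqref{eq:qubitSE} as a lower bound, and the spectral ensemble attains it.

For $x\ne0$ and $z=|y/x|^2$, the first line is at least
\begin{equation}
 |x|^4\left[(cs_1-z)^2+s_2^2z+s_1^2s_2^2\right]\ge|x|^4s_2^2\,K^2,\qquad K^2=cs_1+s_1^2-\tfrac14s_2^2 .
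\end{equation}
Equality holds at $y=\pm\sqrt{z_0}\,x$, where $z_0=cs_1-s_2^2/2$. For $g_1>0$ and small $t>0$ we have
\begin{equation}
 0<z_0\le\frac{1-q}{2q},\qquad 0<K\le c .
\end{equation}
All three concurrences are then at least $2s_2K|x|^2$, so $\CGME(\rho)\ge2qs_2K$. The ensemble
\begin{equation}
 \sqrt{q/2}\,\left(f\pm\sqrt{z_0}\,h\right),\qquad\sqrt{\tfrac12(1-q)-qz_0}\;h
\end{equation}
attains this value, because $h$ is product across $AB|E$. This proves Eq.~\eqref{eq:qubitGME}.

\subsection{Proof of Theorem 3}
\label{app:rational}

\emph{Rationality.} In any dimension, $C_X(W(t)u)^2$ is a polynomial in the $2r$ real coordinates of $u$, with coefficients analytic in $t$. There are finitely many cuts, and the frames with $r^2+1$ members form a compact algebraic set. Therefore $t\mapsto\CGME(\rho(t))$ is a bounded function whose graph is globally subanalytic on a closed interval $[0,t_0]$.

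Such a function either vanishes for all small $t>0$ or is asymptotic to $\kappa t^\mu$ with $\kappa\ne0$ and rational $\mu$~\cite{vdD}. Since $0\le\CGME\le\CSE$, we have $\kappa>0$ and $\mu\ge m_\star$.

\emph{The models.} The normalized vectors of Eq.~\eqref{eq:family} are orthonormal and analytic, and $E$ is in $\ket0$ at $t=0$. Equation~\eqref{eq:generator} therefore provides a Hamiltonian. Projecting $B$ onto the levels $\sharp,\flat$ turns $\rho_S$ into a GHZ state. Local projections preserve biseparability, so $\rho_S$ is GME.

We can write
\begin{equation}
 \rho(t)=\sum_lq_l\,f_lf_l^\dagger+q_\sharp\,f_\sharp f_\sharp^\dagger
\end{equation}
with all weights $\asymp1$. Define the weighted cyclic shift $(Jx)_l=\omega_lx_{l+1}$ on $\mathbb C^p$. Then
\begin{equation}
\begin{gathered}
 w(x)\equiv\sum_lx_lf_l=\ket{\mathbf0}\otimes y_0+\ket{\mathbf1}\otimes y_1,\\
 y_0=x\otimes\ket0+\omega_*x_0\ket{*,1},\qquad y_1=Jx\otimes\ket0 .
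\end{gathered}
\end{equation}
Put
\begin{equation}
 \omega=\Big(\prod_{l=0}^{p-1}\omega_l\Big)^{1/p}\asymp t^\theta,\qquad
 d_l=\frac{\omega^l}{\omega_0\cdots\omega_{l-1}}\asymp t^{\,l\theta-\lfloor l\theta\rfloor},
\end{equation}
with $d_0=1$. Then $J=\omega\,d\,\Sigma\,d^{-1}$, where $d={\rm diag}(d_l)$ and $\Sigma$ is the unitary cyclic shift. We have $t\lesssim d_l\lesssim1$. Since $k$ and $p$ are coprime, $d_l\to0$ for $1\le l<p$.

\emph{Lower bound.} We show that every cut satisfies
\begin{equation}
 C_X\big(w(x)+yf_\sharp\big)\gtrsim t^{m+\theta}|x_0|^2 .
 \label{eq:cutbound}
\end{equation}
Projecting out the levels $\sharp,\flat$ only deletes minors, so we may set $y=0$.

If the cut separates $B$ from $E$, consider the amplitudes of $\ket{\mathbf0,0,0}$ and $\ket{\mathbf0,*,1}$. The crossed amplitudes vanish, so one minor equals $\omega_*x_0^2$ and
\begin{equation}
 C_X\ge2\omega_*|x_0|^2 .
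 \label{eq:BEcut}
\end{equation}
For the cut $A_1\cdots A_{n-1}|BE$ we have
\begin{equation}
 C_X=2\|y_0\wedge y_1\|=2\|y_0\|\min_{\lambda\in\mathbb C}\left(\|(J-\lambda)x\|^2+|\lambda|^2\omega_*^2|x_0|^2\right)^{1/2},
 \label{eq:Acut}
\end{equation}
and $\|y_0\|\ge|x_0|$. If $|\lambda|\ge\omega/2$, the second term gives Eq.~\eqref{eq:cutbound}. If $|\lambda|<\omega/2$, the first term gives it, because
\begin{equation}
 \|(J-\lambda)x\|\ge\frac{\min_ld_l}{\max_ld_l}\,\frac\omega2\,\|x\|\gtrsim t^{1+\theta}|x_0|
\end{equation}
and $m\ge1$. Every remaining cut splits the qubits $A_1,\dots,A_{n-1}$ and keeps $B$ with $E$. It has $C_X=2\|y_0\|\,\|y_1\|$, which is at least the value in Eq.~\eqref{eq:Acut}.

In any ensemble, the values of $|x_0|^2$ sum to $q_0$. Hence $\CGME\gtrsim t^{m+\theta}$.

\emph{Upper bound.} For each $p$th root of unity $\zeta$, the vector $x^\zeta_l=\zeta^ld_l$ satisfies $Jx^\zeta=\zeta\omega x^\zeta$. Equation~\eqref{eq:Acut} gives $C_X(w(x^\zeta))\lesssim\omega\,\omega_*\asymp t^{m+\theta}$. Averaging over $\zeta$ removes the cross terms, so
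\begin{equation}
 \rho=\frac{q_0}p\sum_\zeta w(x^\zeta)w(x^\zeta)^\dagger
 +\sum_{l=1}^{p-1}(q_l-q_0d_l^2)\,f_lf_l^\dagger+q_\sharp f_\sharp f_\sharp^\dagger .
\end{equation}
The coefficients are positive for small $t$, and all vectors outside the first sum are product across $S|E$. Hence $\CGME\lesssim t^{m+\theta}$.

Equation~\eqref{eq:BEcut} and the spectral ensemble give $\CSE\asymp t^m$. This proves Eq.~\eqref{eq:familyresult}.

\emph{Constant Hamiltonians.} If $m=1$ and $0<\theta<1$, then each $n_l$ is $0$ or $1$, and $n_{p-1}=1$. Take $\omega_*=\omega_{p-1}=(\tan t)/\sqrt2$ and $\omega_l=(\tan t)^{n_l}$ for the other $l$. Each normalized vector in Eq.~\eqref{eq:family} is then stationary or rotates uniformly in its own fixed plane. A constant Hamiltonian generates this motion.

\subsection{Negativity}
\label{app:negativity}

Here all dimensions are finite. The negativity is the absolute sum of the negative eigenvalues of the partial transpose, whose $(a,b)$ block is $W_bW_a^\dagger$. We use Ostrowski's theorem~\cite{HJ}: under $M\mapsto ZMZ^\dagger$, each ordered eigenvalue of a Hermitian matrix is multiplied by a factor between the extreme eigenvalues of $ZZ^\dagger$. Congruences that are bounded with bounded inverse thus change $\mathcal N$ only by bounded factors.

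One such congruence on $S$ maps $W_0u$ to $u$ and acts isometrically from the orthogonal complement of the range of $W_0$ to $R^\perp$. It brings the blocks to the form
\begin{equation}
 W_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad W_a=\begin{pmatrix}T_a\\L_a\end{pmatrix}.
\end{equation}
The partial transpose then has an identity block on $R\otimes\ket0$. A second congruence replaces it by the direct sum of this block and its Schur complement $\Xi$.

The blocks of $\Xi$ are $\Gamma_{ab}$, $L_a$, $L_a^\dagger$, $T_bL_a^\dagger$, $L_bT_a^\dagger$ and $L_bL_a^\dagger$, together with zeros. Hence $\|\Xi\|_1\asymp\|L\|+\|\Gamma\|$, while $\Tr\Xi=\|L\|^2$. Since $L\to0$,
\begin{equation}
 \mathcal N\asymp\tfrac12\left(\|\Xi\|_1-\Tr\Xi\right)\asymp\|L\|+\|\Gamma\| .
\end{equation}
Equations~\eqref{eq:lipschitz}, \eqref{eq:comm} and \eqref{eq:splitting}, with $\|T\|=O(t)$, give
\begin{equation}
 \|T^\off\|^2\lesssim\|\Gamma\|\lesssim t\,\|T^\off\| .
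\end{equation}
Comparison with Eq.~\eqref{eq:formula} proves Eq.~\eqref{eq:nu} and the condition for $\nu=m_\star$.

Pure states realize $\nu=m_\star=m$ for every $m$~\cite{KS}. For the other pairs, take $r=2$, $\rho_S=P_R/2$ and $1\le j\le m$, and define on $R$
\begin{equation}
 Z=t^j\sigma_z+it^m\sigma_x,\qquad\Lambda=(1+Z^\dagger Z)^{-1/2},\qquad
 V\phi=\Lambda\phi\otimes\ket0+Z\Lambda\phi\otimes\ket1 .
\end{equation}
This is an analytic isometry with $L=0$. Since $Z^\dagger Z$ is a scalar up to $O(t^{j+m})$, we have $T_1=\Lambda^{-1}Z\Lambda=Z+O(t^{j+m+1})$. The identity $[Z,Z^\dagger]=4t^{j+m}\sigma_y$ gives $\nu=m+j$. Equation~\eqref{eq:comm} gives $\beta\gtrsim t^m$, and Eq.~\eqref{eq:lipschitz} in the $\sigma_z$ basis gives $\beta\lesssim t^m$. Hence $m_\star=m$.

\subsection{Two mixed factors}
\label{app:twomixed}

Let $S$ and $E$ each consist of a data qubit in the state ${\rm diag}(1/3,2/3)$ and a flag qubit in $\ket0$. First rotate the data qubits by the angle $t$ in the plane of $\ket{00}$ and $\ket{11}$. With a suitable orientation, their state $\sigma(t)$ has diagonal entries $\asymp1$ and the single coherence
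\begin{equation}
 \sigma_{00,11}=\gamma=\tfrac13\sin t\cos t .
\end{equation}
Next rotate each flag, conditionally on the data qubit of the other side:
\begin{equation}
 \ket{i,0}_S\ket{j,0}_E\mapsto\ket{i,a_j}_S\ket{j,a_i}_E,\qquad
 a_j=\cos t\,\ket0+(-1)^j\sin t\,\ket1 .
\end{equation}
The combined unitary is analytic and equals the identity at $t=0$. The ensembles of $\rho(t)$ are the images of those of $\sigma(t)$ under the isometry $u\mapsto w(u)=\sum_{ij}u_{ij}\ket{i,a_j}\ket{j,a_i}$.

\emph{Lower bounds.} The minors of $w(u)$ include $\cos^4t\,\det u$. Up to sign, they also include $\cos^2t\,\sin2t$ times $u_{i0}u_{i1}$ and times $u_{0j}u_{1j}$. Therefore
\begin{equation}
 C(w)\gtrsim|\det u|+t\,b_1b_2,\qquad b_1=|u_{00}|+|u_{11}|,\quad b_2=|u_{01}|+|u_{10}| .
\end{equation}
Let $h=|u_{00}u_{11}|$. If $|\det u|\ge h/2$, then $h\lesssim C(w)$. Otherwise $|u_{01}u_{10}|\ge h/2$, so both $b_1$ and $b_2$ are $\gtrsim\sqrt h$, and the larger of them is $\gtrsim\|u\|$. In that case $t\,\|u\|\sqrt h\lesssim C(w)$. Using Eq.~\eqref{eq:Cdelta} and $\|u\|\ge\sqrt h$, we find in both cases
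\begin{equation}
 h\lesssim\frac{C(w)}t,\qquad h\lesssim\|u\|\,\delta(w)+\frac{\delta(w)^2}{t^2}.
\end{equation}
Over any ensemble the values of $h$ sum to at least $\gamma\asymp t$. Hence $\CSE\gtrsim t^2$ and $t\lesssim D+D^2/t^2$. The second inequality implies $D\gtrsim t^{3/2}$.

\emph{Upper bounds.} For the cube roots of unity $\zeta$, let $v_\zeta=(\ket0+\zeta\ket1)\otimes(\ket0+\bar\zeta\ket1)$. The matrix
\begin{equation}
 \sigma-\frac\gamma3\sum_\zeta v_\zeta v_\zeta^\dagger
\end{equation}
is diagonal, and it is positive for small $t$. The basis vectors $\ket{ij}$ are mapped to product vectors, and each $w(v_\zeta)$ lies within $O(t)$ of a product vector. Thus $D^2\lesssim\gamma t^2$ and $\CSE\lesssim\gamma t$, which completes the proof of Eq.~\eqref{eq:twomixed}.

\end{document}
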